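# A short proof of the Dekking–Kuijvenhoven theorems on differences of random Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking and Kuijvenhoven showed that the lower spectral radius of a family of $2\times2$ matrices governs whether the difference of two independent random Cantor sets contains an interval. They also computed the threshold in the dyadic case. We give a short, self-contained proof of these results. The key step is that finitely many independent copies of the difference set cover the circle $\mathbb R/\mathbb Z$ with positive probability. The proof of the spectral criterion needs neither their joint survival condition nor equal marginals. We also settle the critical dyadic case.

## 1. Results

Fix $M\ge2$ and let $\mu,\lambda$ be arbitrary probability distributions on the subsets of $\{0,\dots,M-1\}$. Take independent random sets $X_{n,i}\sim\mu$ and $Y_{n,j}\sim\lambda$, for $n\ge0$ and $0\le i,j<M^n$. Put $S_0=T_0=\{0\}$ and
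$$S_{n+1}=\bigcup_{i\in S_n}(Mi+X_{n,i}),\qquad T_{n+1}=\bigcup_{j\in T_n}(Mj+Y_{n,j}).$$
The two random Cantor sets and their difference are
$$F_1=\bigcap_n M^{-n}(S_n+[0,1]),\qquad F_2=\bigcap_n M^{-n}(T_n+[0,1]),\qquad D=F_1-F_2 .$$

Let $p_x=\mathbb P(x\in X_{0,0})$ and $q_y=\mathbb P(y\in Y_{0,0})$ be the marginals, and set $m_e=\sum_{x-y=e}p_xq_y$. In particular $m_{\pm M}=0$. The *correlation coefficients* and *expectation matrices* of [DS, DK] are
$$\gamma_l=m_l+m_{l-M}\quad(0\le l\le M),\qquad
A_l=\begin{pmatrix}m_{l+1-M}&m_{l-M}\\ m_{l+1}&m_l\end{pmatrix}\quad(0\le l<M).$$
Let $\|\cdot\|$ be the maximum column sum norm, and put
$$h_0=1,\qquad h_n=\min_{l_1,\dots,l_n}\|A_{l_1}\cdots A_{l_n}\|.$$
Since $h_{n+s}\le h_nh_s$, the *lower spectral radius* $\rho=\lim h_n^{1/n}$ exists, and $h_n\ge\rho^n$ for all $n$.

**Theorem 1.**

(a) *If $\gamma_l>1$ for all $l$, then $D$ contains an interval almost surely on $\{D\ne\emptyset\}$.*

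(b) *The same conclusion holds if $\rho>1$ and $m_e>0$ for $0<|e|<M$.*

(c) *If $\rho<1$, then almost surely $D$ contains no interval. This applies in particular if $\gamma_l,\gamma_{l+1}<1$ for some $l$.*

The positivity hypothesis in (b) is exactly the irreducibility hypothesis of [DK], who show by an example that it cannot simply be dropped.

**Theorem 2.** *Let $M=2$, $p=q$ and $p_0+p_1>1$. Put $C=p_0p_1(1+p_0^2+p_1^2)$. If $C>1$, then $D$ contains an interval almost surely on $\{D\neq\emptyset\}$. If $C\le1$, then almost surely $D$ contains no interval.*

In this setting $\dim_H F_i=\log_2(p_0+p_1)$ almost surely on $\{F_i\ne\emptyset\}$ [F]. Palis's prediction that $\dim_HF_1+\dim_HF_2>1$ yields an interval therefore fails exactly when $p_0+p_1>\sqrt2$ and $C\le1$.

### Previous work

Dekking and Simon [DS] proved (a) and the special case in (c) when the digits are retained independently.

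Dekking and Kuijvenhoven [DK, Theorem 4.1] extended this to distributions satisfying the *joint survival condition*: all digits of positive marginal probability can be retained simultaneously. Under that condition and $p=q$, they proved the spectral criterion (b), (c) [DK, Theorem 6.1], leaving (b) open for $p\ne q$. They also proved Theorem 2 for $C\ne1$ [DK, Theorem 7.3].

Dekking and Don [DD] kept the same method of proof and weakened the joint survival condition to a *distributed growth condition*. Their Proposition 1 covers the point $p_0=p_1=2^{-1/2}$ of the curve $C=1$.

Later work on intervals treats sums of homogeneous percolations [RS1, SS], or models driven by a single tree of independent choices [RS2, OS]. It does not cover Theorem 1, where the marginals are inhomogeneous and squares in the same row or column are dependent.

### What is new

The main contribution is the proof, which makes four simplifications.

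1. **Residue classes replace triangles.** Pairs $(i,j)$ with a given difference modulo $M^n$ automatically reproduce independently. This removes the triangles, the $\Delta$-pairs and the three-colour lemma of [DS, DK, DD].
2. **Independent copies replace the starting configuration.** The earlier proofs construct a $\Delta$-pair and then force it to grow for many generations. That is where the joint survival and distributed growth conditions enter. We start with many copies of the whole process, so both steps and both conditions disappear.
3. **A two-line induction replaces the bounded skewness lemma** [DK, Lemma 5.1]. It does not use $p=q$.
4. **Two explicit vectors replace the dyadic analysis** [DK, Lemmas 7.1 and 7.2 and the ensuing recurrence].

To my knowledge, (a) and (b) are new in the stated generality, as is the case $C=1$ apart from the point mentioned above.

Several ingredients are borrowed. Combining concentration with a union bound, and the zero–one argument, go back to Falconer and Grimmett [FG]. The grouping of levels and the first-moment proof of (c) are from [DS], and recursion (2) below appears in [DK]. Obtaining interior from a covering modulo $1$ is a familiar device for self-affine tiles [B]. The two vectors are a small instance of the invariant polytope method [GP].

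We use no result from these papers. The proof of Theorem 1 relies on two textbook facts from probability.

- *Hoeffding's inequality* [H]. A sum of $N$ independent variables with values in $[0,M]$ falls more than $\varepsilon N$ below its mean with probability at most $\exp(-2\varepsilon^2N/M^2)$.
- A supercritical Galton–Watson process almost surely either dies out or tends to infinity [AN].

## 2. Counting modulo $M^n$

A *level-$n$ pair* is an element $(i,j)$ of $S_n\times T_n$. Its *shadow* is the interval $M^{-n}[i-j-1,\,i-j+1]$, which is the difference of the two corresponding $M$-adic intervals. Let $D^n$ be the union of the level-$n$ shadows. These compact sets decrease, and $D=\bigcap_nD^n$ by compactness.

For $k\in\mathbb Z$, say that a level-$n$ pair has *class* $k$ if $i-j\equiv k\pmod{M^n}$. Let $Z_n(k)$ be the number of such pairs. Thus $Z_0(k)=1$ for every $k$. Because $0\le i,j<M^n$,

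> distinct pairs of the same class differ in both coordinates.

In particular $Z_n(k)\le M^n$.

The children of $(i,j)$ are the pairs $(Mi+x,Mj+y)$ with $x\in X_{n,i}$ and $y\in Y_{n,j}$. Let $\xi_{ij}(e)$ count those with $x-y=e$. This variable takes values in $[0,M]$ and has mean $m_e$.

Let $0\le l\le M$. Since $|x-y|<M$, a child has class $Mk+l$ exactly when either $x-y=l$ and its parent has class $k$, or $x-y=l-M$ and its parent has class $k+1$. Hence
$$Z_{n+1}(Mk+l)=\sum_{(i,j)\text{ of class }k}\xi_{ij}(l)\;+\sum_{(i,j)\text{ of class }k+1}\xi_{ij}(l-M).\tag{1}$$
Let $\mathcal F_n$ be generated by the sets $X_{s,i},Y_{s,j}$ with $s<n$. By the displayed observation, *given $\mathcal F_n$, each of the two sums in (1) has independent terms*. The two sums may depend on each other, which will not matter.

Put $z_n(k)=\mathbb EZ_n(k)$. Then $z_0\equiv1$, and (1) gives
$$z_{n+1}(Mk+l)=m_l\,z_n(k)+m_{l-M}\,z_n(k+1)\qquad(0\le l\le M).\tag{2}$$
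In particular $z_1(l)=\gamma_l$. For the row vectors $v_n(k)=(z_n(k+1),z_n(k))$, equation (2) reads
$$v_{n+1}(Mk+l)=v_n(k)A_l\qquad(0\le l<M).\tag{3}$$
So if $k$ has base-$M$ digits $l_1\dots l_n$, then $v_n(k)=(1,1)A_{l_1}\cdots A_{l_n}$ is the vector of column sums of this product. As $z_n$ has period $M^n$,
$$\max\{z_n(k),z_n(k+1)\}\ge h_n\ge\rho^n\qquad\text{for all }k\in\mathbb Z.\tag{4}$$

## 3. Proof of Theorem 1

### Part (a)

**Step 1: in many copies, all classes grow.** Write $\min_l\gamma_l=1+3\varepsilon$ and $\kappa=2\varepsilon^2/M^2$. Run $K$ independent copies of the whole construction, with difference sets $D_1,\dots,D_K$. In this step $\mathcal F_n$ records the past of all copies. For each class, add up its numbers of level-$n$ pairs over the copies, and let $N_n$ be the smallest of these $M^n$ totals. Thus $N_0=K$.

Condition on $\mathcal F_n$. Add (1) over the copies, and keep only the first $N_n$ terms of each of the two sums, in a fixed order. The total for class $Mk+l$ at level $n+1$ is then at least $U+V$. Each of $U$ and $V$ is a sum of $N_n$ independent variables in $[0,M]$, and their means add up to $\gamma_lN_n\ge(1+3\varepsilon)N_n$.

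If $U+V<(1+\varepsilon)N_n$, then $U$ or $V$ is more than $\varepsilon N_n$ below its mean. Hoeffding's inequality and a union bound over the $M^{n+1}$ classes give
$$\mathbb P\big(N_{n+1}<(1+\varepsilon)N_n\,\big|\,\mathcal F_n\big)\le 2M^{n+1}e^{-\kappa N_n}.$$
At the first $n$ for which $N_{n+1}<(1+\varepsilon)N_n$, we have $N_n\ge K(1+\varepsilon)^n$. The probability that such an $n$ exists is therefore at most
$$\sum_{n\ge0}2M^{n+1}e^{-\kappa K(1+\varepsilon)^n}.$$
Fix $K$ so large that this sum is less than $1$. Then, with positive probability, $N_n>0$ for all $n$.

**Step 2: the copies cover the circle.** Suppose $N_n>0$ for all $n$, and let $t\in[0,1)$. For each $n$, some copy has a level-$n$ pair of class $k=\lfloor M^nt\rfloor$. This pair has $i-j\in\{k,k-M^n\}$, so its shadow contains $t$ or $t-1$.

Thus, for every $n$, the point $t$ lies in one of the $2K$ sets $D_c^n$, $D_c^n+1$ with $1\le c\le K$. These sets decrease with $n$, so $t$ lies in one of the sets $D_c$, $D_c+1$.

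Finitely many closed sets with empty interior cannot cover $[0,1)$. Hence some $D_c$ contains an interval. This happens with positive probability, so
$$\theta:=\mathbb P(D\text{ contains no interval})<1.$$

**Step 3: probability one.** Both $\sum_xp_x$ and $\sum_yq_y$ are at least $\gamma_0>1$. So $|S_n|$ and $|T_n|$ are supercritical Galton–Watson processes, and both tend to infinity almost surely on $\{D\ne\emptyset\}$.

If $|S_n|,|T_n|\ge L$, match the first $L$ elements of $S_n$ with the first $L$ elements of $T_n$. Given $\mathcal F_n$, the descendants of these $L$ pairs produce $L$ independent copies of $D$, scaled and translated, inside $D$. Therefore
$$\mathbb P\big(D\text{ contains no interval},\ |S_n|\ge L,\ |T_n|\ge L\big)\le\theta^L.$$
Letting $n\to\infty$ and then $L\to\infty$ proves (a). ∎

### Part (b)

Let $\beta=\min_{0<|e|<M}m_e$. Then
$$0<\beta\le m_{1-M}=p_0q_{M-1}\le1<\rho.$$
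The matrix $A_0$ is triangular, so $\rho\le\lim\|A_0^n\|^{1/n}=\max\{m_{1-M},m_0\}$. Hence $m_0\ge\rho$. Now (2) and (4) give
$$z_{n+1}(Mk)=m_0z_n(k)\ge\rho\,z_n(k),\qquad z_{n+1}(Mk+l)\ge\beta\rho^n\quad(0<l<M).$$
By induction from $z_0\equiv1$, we get $z_n(k)\ge\beta\rho^{n-1}$ for all $n$ and $k$.

Fix $n$ with $\beta\rho^{n-1}>1$. Viewed only at levels $0,n,2n,\dots$, our construction is the same construction in base $M^n$, with $\mu,\lambda$ replaced by the laws of $S_n,T_n$. It has the same difference set $D$, and its correlation coefficients are the numbers $z_n(k)>1$. Apply (a). ∎

### Part (c)

Let $I_n(k)=M^{-n}[k,k+1]$. A level-$n$ shadow contains the midpoint of $I_n(k)$ only if $i-j\in\{k,k+1\}$. By Markov's inequality,
$$\mathbb P(I_n(k)\subset D)\le z_n(k)+z_n(k+1).$$
Given $s\ge1$, choose $l_1,\dots,l_s$ attaining $h_s$, and put $k'=M^sk+M^{s-1}l_1+\dots+l_s$. Then $I_{n+s}(k')\subset I_n(k)$, and $v_{n+s}(k')=v_n(k)A_{l_1}\cdots A_{l_s}$ by (3). The entries of $v_n(k)$ are at most $M^n$, so
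$$\mathbb P(I_n(k)\subset D)\le z_{n+s}(k')+z_{n+s}(k'+1)\le2M^nh_s.\tag{5}$$
If $\rho<1$, the right side tends to $0$ as $s\to\infty$. Every interval contains one of the countably many $I_n(k)$, so almost surely $D$ contains no interval.

The last sentence of (c) follows from $\rho\le\|A_l\|=\max\{\gamma_l,\gamma_{l+1}\}$. ∎

## 4. Proof of Theorem 2 for $C\ne1$

Put $a=p_0^2+p_1^2$ and $b=p_0p_1$. Then $a\ge2b>0$, $m_{\pm1}=b$, and
$$A_0=\begin{pmatrix}b&0\\ b&a\end{pmatrix},\qquad A_1=\begin{pmatrix}a&b\\0&b\end{pmatrix}.$$
Let $r$ be the unique positive root of $f(x)=x^2-b(x+a)$. Since $f(a)=a(a-2b)\ge0$, we have $r\le a$. Since $f(1)=1-C$, the numbers $r-1$ and $C-1$ have the same sign.

The row vectors $u=(r,a)$ and $w=(a,r)$ satisfy, entrywise,
$$\begin{aligned}
uA_1&=rw,&\qquad uA_0&=(r^2,a^2)\ge ru,\\
wA_0&=ru,&\qquad wA_1&=(a^2,r^2)\ge rw.
\end{aligned}$$
So every product $P$ of $n$ of these matrices satisfies $uP\ge r^nu$ or $uP\ge r^nw$. Equality holds for the alternating product $A_1A_0A_1\cdots$. Since $r(1,1)\le u\le a(1,1)$, comparing largest entries gives
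$$r^n\le h_n\le ar^{n-1}.\tag{6}$$
Thus $\rho=r$. Theorem 1(b) applies when $C>1$, and Theorem 1(c) applies when $C<1$. ∎

This completes the proof of the three theorems of [DK].

## 5. Complement: the critical curve $C=1$

Here $r=1$, so $h_s\le a$ for all $s$ by (6). As $p_0=p_1=1$ would give $C=3$, some digit $d\in\{0,1\}$ has $\delta:=1-p_d>0$.

Fix $n$ and $k$, and let $E=\{I_n(k)\subset D\}$. For each $t>n$, the proof of (5) gives a nonrandom interval $I_t(k_t)\subset I_n(k)$ such that
$$W_t:=Z_t(k_t)+Z_t(k_t+1)\quad\text{satisfies}\quad \mathbb EW_t\le2^{n+1}a.$$
At most $W_t$ level-$t$ pairs have a shadow containing the midpoint of $I_t(k_t)$. Suppose that, for each such pair $(i,j)$, the four sets
$$X_{t,i},\qquad X_{t+1,\,2i+1-d},\qquad Y_{t,j},\qquad Y_{t+1,\,2j+1-d}$$
all omit $d$. Given $\mathcal F_t$, this has probability at least $\delta^{4W_t}$.

On this event the only possible grandchild of $(i,j)$ is $(4i+3(1-d),\,4j+3(1-d))$. Its shadow is $2^{-t}[i-j-\frac14,\,i-j+\frac14]$, which misses the midpoint $2^{-t}(k_t+\frac12)$. So the midpoint is not in $D$, and
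$$\mathbb P(E^c\mid\mathcal F_t)\ge\delta^{4W_t}.$$
By Lévy's zero–one law, the left side tends to $0$ almost surely on $E$. Hence $W_t\to\infty$ almost surely on $E$. But $\liminf W_t<\infty$ almost surely by Fatou's lemma, so $\mathbb P(E)=0$. As $n$ and $k$ were arbitrary, almost surely $D$ contains no interval. ∎
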